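\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setenumerate{label={\normalfont(\alph*)},topsep=4pt,itemsep=0pt}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{obs}[theorem]{\!\!}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fe}{\mathfrak e}
\newcommand{\rD}{\mathrm D}
\newcommand{\rN}{\mathrm N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Bound states of Schr\"odinger operators with decaying random potential:
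the exact borderline and the eigenvalue asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the negative spectrum of $-\Delta+a(|x|)\xi(x)$ in $\R^d$, where $\xi$ takes
independent centred values of unit variance on the unit cubes and the envelope $a$ decays.
For $d=1,2$ we prove that an integral test decides whether the number of negative eigenvalues
is almost surely finite. In the plane, for instance, the envelope
$\lambda r^{-1}(\log r)^{-3/2}(\log\log\log r)^{-1/2}$ produces finitely many if and only if
$\lambda^2<2\pi/3$. For $d\ge3$ and $a=\lambda/r$ we find the critical coupling and settle the
critical case. In every dimension we also identify the almost-sure asymptotics of the number of
eigenvalues below $-E$ as $E\downarrow0$ for slowly decaying envelopes. These follow a Weyl law
for an effective potential if $d\ge2$, with a logarithmic enhancement if $d=2$, and are given by
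the density of states of white noise if $d=1$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This paper determines how fast a random potential of mean zero must decay for a Schr\"odinger
operator to have finitely many bound states, and how the bound states accumulate when it decays
more slowly. Section~\ref{s:model} sets up the operator and recalls what is known,
Section~\ref{s:strategy} describes the mechanism, Section~\ref{s:results} contains the results,
and Section~\ref{s:remarks} compares them with those for neighbouring models.

\subsection{Decaying random potentials and their bound states}\label{s:model}

Let $(\omega_n)_{n\in\Z^d}$ be i.i.d.\ real random variables with mean zero, variance one and
finite moments of all orders. Put $\square_n=n+[0,1)^d$ and $\xi=\sum_n\omega_n\1_{\square_n}$.
We consider
\begin{equation}\label{H}
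H=-\Delta+V\quad\text{in }L^2(\R^d),\qquad V(x)=a(|x|)\,\xi(x).
\end{equation}
The \emph{envelope} $a\colon[0,\infty)\to(0,\infty)$ is bounded and measurable, and
$a(r)=O(r^{-\eps})$ for some $\eps>0$. Almost surely $V$ is bounded and vanishes at infinity, so
the essential spectrum of $H$ is $[0,\infty)$. We write $N(E)$ for the number of eigenvalues in
$(-\infty,-E)$, counted with multiplicity, and $N=N(0)$.

For a regularly decaying attractive potential, $N(E)$ is classically understood. If $d\ge3$, the
potential $-c|x|^{-2}$ has finitely many bound states exactly when $c$ is at most the Hardy
constant $(d-2)^2/4$. Above this constant $N(E)$ grows like $\log(1/E)$, as shown by Kirsch and
Simon~\cite{KS}. For slower decay $N(E)$ obeys Weyl's law \cite[Theorem~XIII.82]{RS}.

Oscillations change this picture. Safronov and Vainberg~\cite{SV} discovered that for centred
random potentials the sums $\sum_j|\lambda_j|^\gamma$ over the negative eigenvalues converge
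almost surely under an $L^{d+2\gamma}$ condition, in place of the $L^{d/2+\gamma}$ condition of
Lieb and Thirring. Raikov~\cite{Ra} obtained the asymptotics of $N(E)$ when $\xi$ is replaced by a
function $\Delta\varphi$ with $\varphi$ bounded, for instance a periodic function of mean zero.
Under further hypotheses he found an effective potential proportional to $-a^2$, and hence a
borderline at $a\asymp r^{-1}$, in every dimension. An i.i.d.\ field is almost surely not of this
form, because it exceeds a positive constant on arbitrarily large balls. To our knowledge, neither
the exact borderline nor the asymptotics of $N(E)$ have been found for \eqref{H} in any dimension.

\subsection{Aim of the paper and line of argument}\label{s:strategy}

Our aim is to answer both questions, and we begin with a heuristic account. If $\Delta Z=V$, the
substitution $f=e^Zg$ replaces $V$ by $-|\nabla Z|^2$. When $Z$ is small and $|\nabla Z|^2$
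averages out, $H$ should therefore behave like $-\Delta-W$ with $W=\E|\nabla Z|^2$. For $d\ge3$
this gives $W=\kappa a^2$ with a constant $\kappa$. For $d=2$ the expectation diverges
logarithmically. It is cut off at the wavelength $W^{-1/2}$, which gives
$W\approx\frac1{2\pi}a^2\log\frac1a$. For $d=1$ no averaging takes place and white noise survives
at the scale of the wavelength.

In the plane this reasoning predicts the correct Weyl law but the wrong borderline. For
$a=\sqrt{2\pi}\,\sigma\, r^{-1}(\log r)^{-3/2}$ we have $W\approx\sigma^2(r\log r)^{-2}$, so the
planar Hardy inequality suggests $N<\infty$ for $\sigma<\frac12$. In fact $N=\infty$ for every
$\sigma>0$. In the variable $s=\log\log r$, the angular average of $V$ becomes a stationary white
noise of strength $\sigma$. Its rare fluctuations create bound states at a rate of order
$e^{-1/(3\sigma^2)}$, and the borderline is reached only when $\sigma$ tends to zero slowly.

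Such a rate is known up to a bounded factor only if the quadratic form is known up to a relative
error $O(\sigma^2)$. The non-radial part of $V$ contributes at exactly this order, and the main
step in the plane is to bound it with no loss. The radial part is treated by strong approximation.
For the asymptotics of $N(E)$ we solve $\Delta Z=V$ separately in cubes of the size of the local
wavelength. In the plane the resulting errors are small only in probability, so we add up the
contributions of the cubes by a law of large numbers.

The exponential substitution is classical. It is used in \cite{Ra} for oscillating potentials and
by Hairer and Labb\'e~\cite{HL} for planar white noise. K\"onig, Perkowski and van
Zuijlen~\cite{KPZ} combine a probabilistic version of it with almost-sure bounds on the corrector,
obtained box by box from moment estimates, and we use this technique too. The effective potential
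is that of homogenisation theory, see Bal~\cite{Ba}. A counterterm of the same kind appears in
Bourgain's work~\cite{Bo} on decaying potentials on the lattice. The logarithmic changes of
variables are standard in oscillation theory, see for example~\cite{CKMW}.

\subsection{Statement of the results}\label{s:results}

For $d\ge2$ let $G$ be the usual fundamental solution of $-\Delta$. For $d\ge3$ set
\[
\kappa=\int_{\square_0}\int_{\square_0}G(x-y)\dd x\dd y,\qquad \mu=\frac{d-2}2 .
\]
For $d=1,2$ we parametrise the envelope by a function $\sigma\colon[0,\infty)\to(0,\infty)$,
requiring that for all large $r$
\begin{equation}\label{env}
a(r)=\frac{\sigma(\log r)}{r^{3/2}}\quad(d=1),\qquad\qquad
a(r)=\frac{\sqrt{2\pi}\,\sigma(\log\log r)}{r(\log r)^{3/2}}\quad(d=2).
\end{equation}

\begin{theorem}\label{t:border}
\begin{enumerate}
\item \textnormal{[Integral test]} Let $d\in\{1,2\}$ and let \eqref{env} hold with $\sigma$
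monotone. Then $N<\infty$ almost surely if
\[
I(\sigma):=\int_0^\infty\exp\Big(-\frac1{3\sigma(s)^2}\Big)\dd s<\infty,
\]
and $N=\infty$ almost surely if $I(\sigma)=\infty$.
\item \textnormal{[Critical coupling]} Let $d\ge3$ and $a(r)=\lambda/r$ for large $r$. Then
$N<\infty$ almost surely if $\kappa\lambda^2\le\mu^2$, and $N=\infty$ almost surely otherwise.
\end{enumerate}
\end{theorem}

The criterion does not depend on the law of $\omega_0$. It gives the following three thresholds.
\[
\begin{array}{lll}
d=1:& a=\lambda r^{-3/2}(\log\log r)^{-1/2},& N<\infty\iff\lambda^2<1/3,\\[3pt]
d=2:& a=\lambda r^{-1}(\log r)^{-3/2}(\log\log\log r)^{-1/2},& N<\infty\iff\lambda^2<2\pi/3,\\[3pt]
d\ge3:& a=\lambda r^{-1},& N<\infty\iff\lambda^2\le(d-2)^2/(4\kappa).
\end{array}
\]

To describe $N(E)$ we need the integrated density of states at energy $-\tau$ of one-dimensional
white noise of strength $\sigma>0$. It is the function $\nu$ given for $\tau\in\R$ by
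\begin{equation}\label{nu}
\frac1{\nu(\tau,\sigma)}=\frac{\sqrt{2\pi}}{\sigma}\int_0^\infty
\exp\Big(\frac{2\tau y-y^3/6}{\sigma^2}\Big)\frac{\mathrm dy}{\sqrt y}.
\end{equation}
With $L_d=(4\pi)^{-d/2}/\Gamma(1+\frac d2)$, define
\[
W=\begin{cases}a^{4/3},&d=1,\\ \frac1{2\pi}a^2\log(e+\frac1a),&d=2,\\ \kappa a^2,&d\ge3,\end{cases}
\qquad\qquad
\phi(\tau)=\begin{cases}\nu(\tau,1),&d=1,\\ L_d\,(1-\tau)_+^{d/2},&d\ge2.\end{cases}
\]

\begin{theorem}[Eigenvalue asymptotics]\label{t:weyl}
Let $d\ge1$. Suppose that $a$ is continuous and regularly varying at infinity with negative index,
and that $r^2W(r)\to\infty$. Then almost surely
\[
N(E)\sim\Phi(E):=\int_{\R^d}W(|x|)^{d/2}\,\phi\Big(\frac E{W(|x|)}\Big)\dd x,\qquad E\downarrow0 .
\]
\end{theorem}

For $d\ge2$ we have $\Phi(E)=L_d\int(W-E)_+^{d/2}\dd x$, the Weyl term of $-\Delta-W$. If
$a(r)=\lambda r^{-\alpha}$ for large $r$, evaluating $\Phi$ gives
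\[
N(E)\sim\begin{cases}
\frac{3\lambda^{1/\alpha}}{2\alpha}\Big(\int_0^\infty\tau^{\frac3{4\alpha}-\frac32}\nu(\tau,1)\dd\tau\Big)
E^{\frac12-\frac3{4\alpha}},&d=1,\ 0<\alpha<\frac32,\\[6pt]
\frac{\alpha}{4(1-\alpha)}\big(\frac{\lambda^2}{4\pi}\log\frac1E\big)^{\frac1\alpha}E^{1-\frac1\alpha},
&d=2,\ 0<\alpha<1,\\[6pt]
\frac{\lambda^2}{32\pi}\big(\log\frac1E\big)^2,&d=2,\ \alpha=1,\\[6pt]
\frac{\Gamma(\frac d{2\alpha}-\frac d2)}{2^d\alpha\,\Gamma(\frac d2)\Gamma(1+\frac d{2\alpha})}
(\kappa\lambda^2)^{\frac d{2\alpha}}E^{\frac d2-\frac d{2\alpha}},&d\ge3,\ 0<\alpha<1.
\end{cases}
\]
Two critical powers are missing from this list. They obey logarithmic laws.

\begin{theorem}[Critical powers]\label{t:log}
Almost surely, as $E\downarrow0$,
\[
\frac{N(E)}{\log(1/E)}\longrightarrow
\begin{cases}
\nu(\frac14,\lambda)&\text{if $d=1$ and $a(r)=\lambda r^{-3/2}$ for large $r$},\\[3pt]
\frac1{2\pi}\sum_{l\ge0}m_l\big(\kappa\lambda^2-(l+\mu)^2\big)_+^{1/2}
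&\text{if $d\ge3$ and $a(r)=\lambda r^{-1}$ for large $r$},
\end{cases}
\]
where $m_l$ is the dimension of the space of spherical harmonics of degree $l$.
\end{theorem}

Theorem~\ref{t:border}(a) rests on three propositions, which we state now. Let $s(x)=\log x$ on the
positive axis if $d=1$, and $s(x)=\log\log|x|$ if $d=2$. We write $H^1_c(s_0,\infty)$ for the
$H^1$ functions with compact support in $(s_0,\infty)$. For such a function $v$ put
\[
f_v(x)=e^{s(x)/2}v(s(x)),\qquad \fe(v)=(v')^2+\tfrac14v^2 ,
\]
with $f_v$ extended by zero. With $\vartheta_1=1$ and $\vartheta_2=2\pi$, a change of variables gives
\begin{equation}\label{kin}
\int|\nabla f_v|^2\dd x=\vartheta_d\int(v'+\tfrac12v)^2\dd s=\vartheta_d\int\fe(v)\dd s .
\end{equation}
For a Brownian motion $b$ we define $\int\sigma v^2\dd b$ for all $v$ simultaneously as
$-\int b_\sigma(v^2)'\dd s$, where $b_\sigma(s)=\int_0^s\sigma\dd b$. The first proposition is
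the integral test for white noise.

\begin{proposition}[Fading white noise]\label{p:white}
Let $\sigma$ be non-increasing.
\begin{enumerate}
\item Suppose $I(\sigma)<\infty$. Then $\sigma(s)^2\le1/\log s$ for large $s$. For every $K\ge1$
there is almost surely an $s_0$ such that
\[
\int\Big(1-\frac K{\log s}\Big)\fe(v)\dd s+\int\sigma v^2\dd b\ge0
\qquad\text{for all }v\in H^1_c(s_0,\infty).
\]
\item Suppose $I(\sigma)=\infty$. Almost surely there are infinitely many integers $j$ for which
some $v\in H^1_0(j^2,(j+1)^2)$ satisfies $\int(1+\frac1s)\fe(v)\dd s+\int\sigma v^2\dd b<0$.
\end{enumerate}
\end{proposition}

The second shows that the functions $f_v$ see the potential as such a noise.

\begin{proposition}[Gaussian approximation]\label{p:gauss}
Let $d\in\{1,2\}$ and let \eqref{env} hold with $\sigma$ non-increasing. On an enlarged probability
space there are a Brownian motion $b$ and almost surely finite $C_*,s_0$ such that
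\[
\Big|\frac1{\vartheta_d}\int Vf_v^2\dd x-\int\sigma v^2\dd b\Big|\le C_*\int e^{-s/6}\fe(v)\dd s
\qquad\text{for all }v\in H^1_c(s_0,\infty).
\]
\end{proposition}

The third shows that in the plane the other angular modes cost no more than
Proposition~\ref{p:white}(a) allows.

\begin{proposition}[Reduction to radial functions]\label{p:radial}
Let $d=2$ and let \eqref{env} hold with $\sigma$ non-increasing and $\sigma(s)^2\le1/\log s$ for
large $s$. There are a constant $K$ and an almost surely finite $r_0$ with the following property.
If $f\in C_c^\infty(\{|x|>r_0\})$ has angular average $f_v$, and $f_\perp=f-f_v$, then
\[
\Big|\int V(f^2-f_v^2)\dd x\Big|\le\frac12\int|\nabla f_\perp|^2\dd x+K\int\frac{\fe(v)}{\log s}\dd s .
\]
\end{proposition}

\subsection{Remarks on related models}\label{s:remarks}

We do not claim the critical powers of $r$ as new; for upper bounds on the negative spectrum we
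refer to \cite{SV}. What is added here is the necessary and sufficient condition, the constants and
the asymptotics. For $d\ge2$ and $a=\lambda r^{-\alpha}$ with $\alpha<1$, Theorem~\ref{t:weyl}
shows that $\sum_j|\lambda_j|^\gamma<\infty$ exactly when $\alpha(d+2\gamma)>d$. The exponent
$d+2\gamma$ of \cite{SV} is thus attained.

For $d\ge3$ our asymptotic formulas have the same form as those of \cite{Ra}. For $d=1,2$ they
differ from them already in the order of growth, and Theorem~\ref{t:border}(a) has no counterpart
there.

Other work on this topic concerns random potentials of one sign. Figotin, Germinet, Klein and
M\"uller~\cite{FGKM} study attractive decaying random potentials, which have infinitely many bound
states when the envelope decays more slowly than $r^{-2}$. Molchanov and Vainberg~\cite{MV} perturb
a non-decaying, non-negative Bernoulli potential by a deterministic well and find a borderline of
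order $(\log r)^{-2/d}$. See Holt, Molchanov and Vainberg~\cite{HMV} for $d=1$ and
Safronov~\cite{Sa} for recent quantitative bounds. In that model the bound states live in large
regions free of potential, a mechanism unrelated to ours.

We do not determine the growth of $N(E)$ for the planar envelopes $r^{-1}(\log r)^{-\beta}$ with
$\frac12\le\beta\le\frac32$. For these we prove only that $N=\infty$.

\subsection{Organisation}

Section~\ref{s:tools} collects the tools. Proposition~\ref{p:white} is proved in
Section~\ref{s:white}. Section~\ref{s:half} contains the proofs of Propositions~\ref{p:gauss}
and~\ref{p:radial} and of Theorem~\ref{t:border}(a). Sections~\ref{s:hardy}, \ref{s:weyl}
and~\ref{s:log} prove Theorems~\ref{t:border}(b), \ref{t:weyl} and~\ref{t:log}. The three lemmas on
correctors that these proofs use are established in Section~\ref{s:moments}.

\subsection{Notation}

All functions are real and $\jb x=1+|x|$. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if
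also $Y\lesssim X$. The form of $H$ is $\fq(f)=\int(|\nabla f|^2+Vf^2)$. The \emph{index} of a
quadratic form is the maximal dimension of a subspace on which it is negative definite. Thus
$N(E)$ is the index of $\fq(f)+E\int f^2$. We use the shells
$S_k=[-2^{k+1},2^{k+1})^d\setminus[-2^k,2^k)^d$.

\section{Quadratic forms, moments and white noise}\label{s:tools}

\subsection{Two facts about quadratic forms}

\begin{lemma}\label{l:subst}
Let $D$ be $\R^d$ or a closed cube, let $Z$ be locally Lipschitz on $D$ and let $c\in\R$. Suppose
that $\int_D(V-c)\psi=-\int_D\nabla Z\cdot\nabla\psi$ for all $\psi\in W^{1,1}(D)$ with bounded
support. Then for $g\in H^1(D)$ with bounded support and $f=e^Zg$,
\[
\int_D\big(|\nabla f|^2+Vf^2\big)=\int_De^{2Z}\big(|\nabla g|^2+(c-|\nabla Z|^2)g^2\big).
\]
\end{lemma}

\begin{proof}
The choice $\psi=f^2$ gives $\int(V-c)f^2=-2\int e^{2Z}(|\nabla Z|^2g^2+g\nabla Z\cdot\nabla g)$.
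Add $\int|\nabla f|^2=\int e^{2Z}|\nabla g+g\nabla Z|^2$.
\end{proof}

We repeatedly use the IMS formula: if $\sum_j\chi_j^2=1$, then pointwise
\begin{equation}\label{IMS}
\sum_j|\nabla(\chi_jf)|^2=|\nabla f|^2+f^2\sum_j|\nabla\chi_j|^2 .
\end{equation}

\begin{lemma}\label{l:finite}
Suppose there is an $r_0$ such that for every $R$ there is a $c_R>0$ with
$\fq(f)\ge c_R\int_{|x|<R}|\nabla f|^2$ for all $f\in C_c^\infty(\{|x|>r_0\})$. Then $N<\infty$.
\end{lemma}

\begin{proof}
Take smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, where $\chi_2$ vanishes near
$\{|x|\le r_0\}$ and $\chi_1$ is supported in a ball $B$ about the origin. Since $V$ is bounded,
two applications of \eqref{IMS} give, for $f\in C_c^\infty(\R^d)$,
\[
\fq(f)\ge\fq(\chi_1f)+\fq(\chi_2f)-C\int_Bf^2\ge c\int_B|\nabla f|^2-C'\int_Bf^2 .
\]
The form on the right has finite index by Rellich's theorem.
\end{proof}

\subsection{Moment inequalities}

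\begin{obs}
For $p\ge2$, real coefficients $c_n$ and a real symmetric trace-class matrix $A$, we have
\begin{align}
\Big\|\sum_nc_n\omega_n\Big\|_{L^p(\P)}&\le C_p\Big(\sum_nc_n^2\Big)^{1/2},\label{lin}\\
\Big\|\sum_{n,m}A_{nm}\omega_n\omega_m-\tr A\Big\|_{L^p(\P)}&\le C_p\|A\|_{\rm HS}
\le C_p\big(\|A\|_{\rm op}\tr|A|\big)^{1/2}.\label{quad}
\end{align}
See Whittle~\cite{Wh}. Infinite sums are handled by passing to the limit.
\end{obs}

\subsection{White noise on an interval}

\begin{obs}
For constants $\tau\in\R$ and $\sigma>0$, let $n(L,\tau,\sigma)$ be the index of
$\int((v')^2+\tau v^2)\dd s+\sigma\int v^2\dd b$ on $H^1_0(0,L)$. We use the following classical
facts, due to Frisch and Lloyd~\cite{FL}, Halperin~\cite{Ha} and Fukushima and Nakao~\cite{FN};
see also McKean~\cite{Mc}. The index equals the number of zeros in $(0,L)$ of the solution of
$v''=(\tau+\sigma b')v$ with $v(0)=0$ and $v'(0)=1$. These zeros form a renewal process whose mean
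spacing is the number $1/\nu(\tau,\sigma)$ in \eqref{nu}.

In particular $n(L,\tau,\sigma)/L\to\nu(\tau,\sigma)$ almost surely and in mean. An additional
Dirichlet condition at a point lowers the index by $0$ or $1$. Imposing one at every multiple of
$L$ therefore shows that
\begin{equation}\label{En}
L\nu(\tau,\sigma)-1\le\E\,n(L,\tau,\sigma)\le L\nu(\tau,\sigma).
\end{equation}
By \eqref{nu}, the function $\nu$ is continuous and positive, it decreases in $\tau$ faster than any
power, and $\nu(\ell^2\tau,\ell^{3/2}\sigma)=\ell\,\nu(\tau,\sigma)$. Laplace's method at the
maximiser $y=2\sqrt\tau$ gives
\begin{equation}\label{laplace}
\nu(\tau,\sigma)\asymp\exp\Big(-\frac{8\tau^{3/2}}{3\sigma^2}\Big),
\end{equation}
uniformly for $\tau\in[\frac14,1]$ and $\sigma$ in any bounded subset of $(0,\infty)$.
\end{obs}

\begin{lemma}\label{l:prob}
For an interval $J$ of length $L$ and a bounded function $\sigma\ge0$, let $p(J,\sigma)$ be the
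probability that $\int\fe(v)\dd s+\int\sigma v^2\dd b<0$ for some $v\in H^1_0(J)$.
\begin{enumerate}
\item If $\sigma\le\tilde\sigma$ on $J$, then $p(J,\sigma)\le2p(J,\tilde\sigma)$.
\item If $\sigma>0$ is constant, then
$\frac14\min\{1,L\nu(\frac14+\frac{\pi^2}{L^2},\sigma)\}\le p(J,\sigma)\le L\nu(\frac14,\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The noise $\tilde\sigma\dd b$ has the law of
$\sigma\dd b+(\tilde\sigma^2-\sigma^2)^{1/2}\dd\tilde b$, with $\tilde b$ an independent Brownian
motion. On the event defining $p(J,\sigma)$, let $v$ be the first element of a fixed dense sequence
in $H^1_0(J)$ at which the form is negative. Given $b$, the additional term evaluated at $v$ is a
centred Gaussian. It is non-positive with probability at least $\frac12$.

(b) Write $n=n(L,\frac14,\sigma)$ and $p=p(J,\sigma)=\P(n\ge1)$. The upper bound follows from
\eqref{En}. For the lower bound, let $\chi_j(s)=\cos(\pi(s-jL/2)/L)$ for $|s-jL/2|\le L/2$, and let
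$\chi_j=0$ elsewhere. Then $\sum\chi_j^2=1$ and $\sum(\chi_j')^2=\pi^2/L^2$. By \eqref{IMS}, the
form with $\tau=\frac14+\pi^2/L^2$ evaluated at $v$ equals the sum of the forms with
$\tau=\frac14$ evaluated at the $\chi_jv$. Hence $n(T,\frac14+\pi^2/L^2,\sigma)$ is at most a sum of
$2T/L+O(1)$ variables with the law of $n$. Letting $T\to\infty$ gives
$\E n\ge\frac L2\nu(\frac14+\pi^2/L^2,\sigma)$.

The renewal property gives $\P(n\ge i)\le p^i$, and so $(1-p)\E n\le p$. Therefore
$p\ge\frac12\min\{1,\E n\}$.
\end{proof}

\section{Oscillation under fading white noise: Proof of Proposition~\ref{p:white}}\label{s:white}

\textbf{In this section $\sigma$ is non-increasing.} The function
$\pi_\sigma(s)=\exp(-1/(3\sigma(s)^2))$ is then non-increasing as well, so
\begin{equation}\label{cond}
I(\sigma)<\infty\quad\Longleftrightarrow\quad\sum_jj\,\pi_\sigma(j^2)<\infty .
\end{equation}

\subsection{The convergent case}

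If $I(\sigma)<\infty$, monotonicity gives $s\pi_\sigma(s)\to0$. Thus $\sigma(s)^2\le1/(3\log s)$
for large $s$.

Let $J_j=(j^2,(j+2)^2)$. Put $\chi_j(s)=\cos(\frac\pi2(\sqrt s-j-1))$ on $J_j$ and $\chi_j=0$
elsewhere. For $s>1$ we have $\sum\chi_j^2=1$ and $\sum(\chi_j')^2=\pi^2/(16s)\le1/s$. Put
$\eps_j=K/\log j$, so that $K/\log s+4/s\le\eps_j$ on $J_j$ for large $j$. If $s_0$ is large,
\eqref{IMS} shows that the form in Proposition~\ref{p:white}(a) is at least
\[
\sum_j\Big((1-\eps_j)\int\fe(\chi_jv)\dd s+\int\sigma\,(\chi_jv)^2\dd b\Big).
\]
By the Borel--Cantelli lemma it suffices to prove that $p(J_j,\sigma/(1-\eps_j))$ is summable.

Let $\sigma_j=\max\{\sigma(j^2),(12\log j)^{-1/2}\}$. Then $\sigma\le\sigma_j$ on $J_j$ and
$\eps_j\le12K\sigma_j^2$. By Lemma~\ref{l:prob} and \eqref{laplace},
\[
p\Big(J_j,\frac\sigma{1-\eps_j}\Big)\lesssim j\exp\Big(-\frac{(1-\eps_j)^2}{3\sigma_j^2}\Big)
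\le e^{8K}j\exp\Big(-\frac1{3\sigma_j^2}\Big)=e^{8K}j\max\{\pi_\sigma(j^2),j^{-4}\}.
\]
This is summable by \eqref{cond}, which proves (a).

\subsection{The divergent case}

Now let $J_j=(j^2,(j+1)^2)$ and $\sigma_j=\sigma((j+1)^2)$. On $J_j$ we have $\sigma\ge\sigma_j$
and $1+\frac1s\le1+j^{-2}$. By Lemma~\ref{l:prob} and \eqref{laplace}, for large $j$ the event in
(b) has probability at least
\[
\frac12\,p\Big(J_j,\frac{\sigma_j}{1+j^{-2}}\Big)\gtrsim
\min\Big\{1,\;j\exp\Big(-\frac{1+Cj^{-2}}{3\sigma_j^2}\Big)\Big\}.
\]
If $\sigma_j\ge1/j$, the right-hand side is comparable to $\min\{1,j\pi_\sigma((j+1)^2)\}$. The
series $\sum_jj\pi_\sigma((j+1)^2)$ diverges by \eqref{cond}, and the indices with $\sigma_j<1/j$
contribute at most $\sum_jje^{-j^2/3}<\infty$ to it. The probabilities therefore have a divergent
sum. The events are independent, so infinitely many of them occur. \qed

\section{Reduction to a half-line: Proof of Theorem~\ref{t:border}(a)}\label{s:half}

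\textbf{In this section $d\in\{1,2\}$ and $a$ is given by \eqref{env}.}

\subsection{The radial part}

\begin{proof}[Proof of Proposition~\ref{p:gauss}]
For $m\ge0$ let $S(m)$ be the integral of $\xi$ over $(0,m)$ if $d=1$, and over the centred disc of
area $m$ if $d=2$. We first construct a Brownian motion $B$ such that almost surely
\begin{equation}\label{KMT}
D(m):=S(m)-B(m)=O(m^{1/3}),\qquad m\to\infty .
\end{equation}
List the points of $\Z_{\ge0}$, respectively $\Z^2$, as $n_1,n_2,\dots$ in order of non-decreasing
norm. Since $\E\omega_0^4<\infty$, the theorem of Koml\'os, Major and Tusn\'ady~\cite{KMT} provides
$B$ with $\sum_{i\le m}\omega_{n_i}=B(m)+o(m^{1/4})$ almost surely.

For $d=1$ and integer $m$, this sum equals $S(m)$. For $d=2$ we have $|n_m|=\sqrt{m/\pi}+O(1)$.
The sum then differs from $S(m)$ by a linear form in $O(\sqrt m)$ of the $\omega_n$, with
coefficients in $[-1,1]$. By \eqref{lin} with large $p$ and the Borel--Cantelli lemma, this
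difference is $O(m^{1/3})$. Between consecutive integers both $S$ and $B$ vary by $O(m^{\eps})$ for
every $\eps>0$. This proves \eqref{KMT}.

Let $m(s)=e^s$ if $d=1$ and $m(s)=\pi\exp(2e^s)$ if $d=2$. This is the volume enclosed at level
$s$. For $d=2$ we have $m'=2\pi r^2\log r$, where $s=\log\log r$. In both dimensions \eqref{env}
gives $af_v^2=\vartheta_d\,\sigma v^2(m')^{-1/2}$ for $s\ge s_0$. With $g=\sigma\,(m')^{-1/2}$ it
follows that
\[
\frac1{\vartheta_d}\int Vf_v^2\dd x=\int v^2g\dd S(m(s))=\int\sigma v^2\dd b+\int v^2g\dd D(m(s)),
\]
where $b(s)=\int_0^sm'(u)^{-1/2}\dd B(m(u))$ is a standard Brownian motion.

The function $g$ is non-increasing, and $g\le\sigma(0)m^{-1/2}$ because $m'\ge m$. Integration by
parts gives $|\int_s^{s'}g\dd(D\circ m)|\le2g(s)\sup_{[s,s']}|D\circ m|$. We apply this on the
successive intervals on which $m$ doubles and use \eqref{KMT}. This shows that
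$\rho(s)=\int_s^\infty g\dd(D\circ m)$ exists and is $O(m(s)^{-1/6})=O(e^{-s/6})$. Finally,
$\int v^2g\dd(D\circ m)=\int\rho\,(v^2)'\dd s$ and $|(v^2)'|\le2\fe(v)$.
\end{proof}

\subsection{The non-radial part}

Let $d=2$. Put $\mathcal A=\{1<|x|<e\}$ and $\mathcal B=\{|x|<4\}$. We dilate the annulus
$e^k\mathcal A$ to $\mathcal A$ and define
\[
V_k(x)=e^{2k}V(e^kx)\1_{\mathcal A}(x),\qquad F_k=\nabla G*V_k .
\]
The next lemma is proved in Section~\ref{s:moments}.

\begin{lemma}\label{l:F}
Under the assumptions of Proposition~\ref{p:radial} there is a constant $C$ such that almost surely
$\|F_k\|_{L^2(\mathcal B)}^2\le C/(k^2\log\log k)$ for all large $k$, and
$\|F_k\|_{L^4(\mathcal B)}\to0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:radial}]
A function $\psi\in W^{1,p}(\mathcal A)$ has an extension $\tilde\psi$ of comparable norm that is
supported in $\mathcal B$, and $\int V_k\psi=\int F_k\cdot\nabla\tilde\psi$. Hence
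\begin{equation}\label{dual}
\Big|\int V_k\psi\Big|\lesssim\min\Big\{\|F_k\|_{L^2(\mathcal B)}\|\psi\|_{H^1(\mathcal A)},\
\|F_k\|_{L^4(\mathcal B)}\|\psi\|_{W^{1,4/3}(\mathcal A)}\Big\}.
\end{equation}
Put $g_0=f_v(e^k\,\cdot)$ and $g_\perp=f_\perp(e^k\,\cdot)$. Unless indicated, norms are now taken on
$\mathcal A$. We need three inequalities.

First, $g_\perp$ has mean zero on each circle, so $\|g_\perp\|_{H^1}\lesssim\|\nabla g_\perp\|_{L^2}$.
Second, $H^1\subset L^4$ gives $\|g_\perp^2\|_{W^{1,4/3}}\lesssim\|g_\perp\|_{H^1}^2$. Third,
$\|g_0g_\perp\|_{H^1}\lesssim\|g_0\|_{H^1}\|g_\perp\|_{H^1}$. Indeed, $g_0$ is radial, so
$\|g_0\|_\infty\lesssim\|g_0\|_{H^1}$, and by the trace inequality
\[
\int_{\mathcal A}|\nabla g_0|^2g_\perp^2\lesssim\|\nabla g_0\|_{L^2}^2\,
\sup_{1<r<e}\int_0^{2\pi}g_\perp(r,\theta)^2\dd\theta\lesssim\|g_0\|_{H^1}^2\|g_\perp\|_{H^1}^2 .
\]
Apply the first bound in \eqref{dual} to $g_0g_\perp$ and the second to $g_\perp^2$. By
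Lemma~\ref{l:F} and Young's inequality, for large $k$,
\[
\Big|\int_{e^k\mathcal A}V(f^2-f_v^2)\Big|=\Big|\int V_k(2g_0g_\perp+g_\perp^2)\Big|
\le\frac12\int_{e^k\mathcal A}|\nabla f_\perp|^2+\frac{C\,\|g_0\|_{H^1}^2}{k^2\log\log k}.
\]
Write $f_v=u(t)$ with $t=\log|x|=e^s$, so that $u=e^{s/2}v$ and
$\|g_0\|_{H^1}^2\asymp\int_k^{k+1}(\dot u^2+u^2)\dd t$. The sum over $k$ of the last terms is at
most a constant times
\[
\int\frac{\dot u^2+u^2}{t^2\log\log t}\dd t=\int\frac{e^{-2s}(v'+\frac12v)^2+v^2}{\log s}\dd s
\le6\int\frac{\fe(v)}{\log s}\dd s .\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t:border}(a)]
Suppose $I(\sigma)<\infty$, which forces $\sigma$ to be non-increasing. Let $d=2$ and let $f$ be
supported outside a sufficiently large disc. We have
$\int|\nabla f|^2=\int|\nabla f_v|^2+\int|\nabla f_\perp|^2$. By \eqref{kin} and
Propositions~\ref{p:gauss} and~\ref{p:radial}, there is a constant $K$ such that
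\[
\fq(f)\ge\frac12\int|\nabla f_\perp|^2\dd x
+\vartheta_d\Big(\int\Big(1-\frac K{\log s}\Big)\fe(v)\dd s+\int\sigma v^2\dd b\Big).
\]
Proposition~\ref{p:white}(a), applied with $K+1$, gives
\[
\fq(f)\ge\frac12\int|\nabla f_\perp|^2\dd x+\vartheta_d\int\frac{\fe(v)}{\log s}\dd s
\ge c_R\int_{|x|<R}|\nabla f|^2\dd x .
\]
For $d=1$ the same holds without $f_\perp$ on the positive half-line, and by symmetry on the
negative one. Lemma~\ref{l:finite} yields $N<\infty$.

Suppose next that $I(\sigma)=\infty$ and that $\sigma$ is non-increasing. Since $C_*e^{-s/6}\le1/s$
for large $s$, Propositions~\ref{p:white}(b) and~\ref{p:gauss} give infinitely many disjointly
supported functions $f_v$ with $\fq(f_v)<0$. Hence $N=\infty$.

Finally let $\sigma$ be non-decreasing. Fix $0\ne v\in C_c^\infty(0,1)$ and put
$f_j=f_{v(\cdot-2j)}$. By \eqref{kin}, $\int|\nabla f_j|^2$ is a constant $K_0$. For large $j$ the
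variables $X_j=\int Vf_j^2=\sum_n\omega_n\int_{\square_n}af_j^2$ are independent. When
$\sigma\equiv1$, their largest coefficient tends to zero and their variance is a Riemann sum
converging to $\vartheta_d^2\int v^4$. If $\sigma$ is bounded, $X_j$ therefore converges in law to a
non-degenerate Gaussian. If $\sigma$ is unbounded, then $\Var X_j\to\infty$, while \eqref{lin} and
the Paley--Zygmund inequality for the negative part of $X_j$ give
$\P(X_j\le-c\sqrt{\Var X_j})\ge c$. In both cases $\liminf_j\P(X_j<-K_0)>0$. So $\fq(f_j)<0$ for
infinitely many $j$, and $N=\infty$.
\end{proof}

\section{Comparison with the Hardy operator: Proof of Theorem~\ref{t:border}(b)}\label{s:hardy}

\textbf{In this section $d\ge3$, $a(r)=\lambda/r$ for large $r$, and $\eta=1/(4d+4)$.} Here one
corrector serves for the whole space. For each $k$ put $r=2^k$, and tile $S_k$ by dyadic cubes
$\Lambda$ of side $\ell=2^{\lfloor(1-\eta)k\rfloor}$. The next lemma is proved in
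Section~\ref{s:moments}.

\begin{lemma}\label{l:global}
There is a random $Z\in C^1(\R^d)$ with $\Delta Z=V$ and the following property. Put
$Y=|\nabla Z|^2-\kappa\lambda^2|x|^{-2}$. Almost surely, for all large $k$ and all cubes $\Lambda$
of the tiling of $S_k$,
\[
\sup_\Lambda|Z|\le r^{-1/4},\qquad
\Big|\frac1{\ell^d}\int_\Lambda Y\Big|\le Cr^{-2-\eta},\qquad
\|Y\|_{L^d(\Lambda)}\le\ell\,r^{-2+\eta/2}.
\]
\end{lemma}

\begin{proposition}\label{p:hardy}
Almost surely there is an $r_0$ such that, for all $g\in H^1(\R^d)$ with compact support in
$\{|x|>r_0\}$,
\[
\Big|\fq(e^Zg)-\int\Big(|\nabla g|^2-\frac{\kappa\lambda^2}{|x|^2}g^2\Big)\Big|
\le\int|x|^{-\eta/4}\Big(|\nabla g|^2+\frac{g^2}{|x|^2}\Big).
\]
\end{proposition}

\begin{proof}
Split $g^2$ on $\Lambda$ into its mean and the remainder. By the Sobolev--Poincar\'e inequality,
the $L^{d/(d-1)}(\Lambda)$ norm of the remainder is at most $C\|\nabla(g^2)\|_{L^1(\Lambda)}$. As
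$\ell\le r^{1-\eta}$, Lemma~\ref{l:global} gives
\[
\Big|\int_\Lambda Yg^2\Big|\lesssim r^{-2-\eta}\int_\Lambda g^2
+r^{-1-\eta/2}\|g\|_{L^2(\Lambda)}\|\nabla g\|_{L^2(\Lambda)}
\lesssim r^{-\eta/2}\int_\Lambda\Big(|\nabla g|^2+\frac{g^2}{r^2}\Big).
\]
In particular $\int_\Lambda|\nabla Z|^2g^2\lesssim\int_\Lambda(|\nabla g|^2+r^{-2}g^2)$. By
Lemma~\ref{l:subst}, $\fq(e^Zg)=\int e^{2Z}(|\nabla g|^2-|\nabla Z|^2g^2)$. On $\Lambda$ we may thus
replace $e^{2Z}$ by $1$ at a cost of order $r^{-1/4}\int_\Lambda(|\nabla g|^2+r^{-2}g^2)$. Summing
over the cubes proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:border}(b)]
Write $g=|x|^{-\mu}h(t,\theta)$ with $t=\log|x|$ and $\theta=x/|x|$. In terms of integrals over the
cylinder $\R\times\mathbb S^{d-1}$,
\begin{equation}\label{cyl}
\int|\nabla g|^2=\iint(|\nabla h|^2+\mu^2h^2),\qquad\int\frac{g^2}{|x|^2}=\iint h^2,\qquad
\int g^2=\iint e^{2t}h^2 .
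\end{equation}
Let $\kappa\lambda^2\le\mu^2$. By Proposition~\ref{p:hardy} and Hardy's inequality
$\iint t^{-2}h^2\le4\iint(\partial_th)^2$, we have for large $r_0$
\[
\fq(e^Zg)\ge\iint|\nabla h|^2-C\iint e^{-\eta t/4}(|\nabla h|^2+h^2)\ge\frac12\iint|\nabla h|^2 .
\]
By Hardy's inequality again, and because $Z\in C^1$, the right-hand side is at least
$c_R\int_{|x|<R}|\nabla(e^Zg)|^2$. So $N<\infty$ by Lemma~\ref{l:finite}.

For $\kappa\lambda^2>\mu^2$ the limit in Theorem~\ref{t:log} is positive, so $N=\infty$. For
$d\ge3$ the proof of that theorem uses only Proposition~\ref{p:hardy}, \eqref{cyl} and the decay of
$Z$.
\end{proof}

\section{Counting eigenvalues cube by cube: Proof of Theorem~\ref{t:weyl}}\label{s:weyl}

\textbf{In this section the assumptions of Theorem~\ref{t:weyl} are in force.} The function $W$ is
regularly varying with some index $-\beta<0$. We use the uniform convergence theorem and
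Karamata's theorem for such functions \cite[Theorems~1.5.2 and~1.5.11]{BGT}.

\begin{obs}[The cubes]
Let $\ell_k$ be the largest power of two not exceeding $W(2^k)^{-1/2}$. Then $\ell_k\to\infty$ and
$\ell_k/2^k\to0$. Fix a power of two $M$. For $k$ large, depending on $M$, tile $S_k$ by dyadic cubes
$\Lambda=x_\Lambda+[0,\ell)^d$ of side $\ell=M\ell_k$. These are unions of cells $\square_n$. We
write $\Lambda\to\infty$ for $k\to\infty$.

Let $\bar a$ and $w$ be the values of $a$ and $W$ at the centre of $\Lambda$. Then
$\ell^2w\asymp M^2$, with constants independent of $M$. Moreover $a/\bar a\to1$ and $W/w\to1$
uniformly on $\Lambda$ as $\Lambda\to\infty$.

Let $N^\rD_\Lambda(E)\le N^\rN_\Lambda(E)$ count the Dirichlet and the Neumann eigenvalues of
$-\Delta+V$ in $\Lambda$ below $-E$. After rescaling to $\square=[0,1]^d$, they are the indices on
$H^1_0(\square)$ and on $H^1(\square)$ of
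\[
\fq_\Lambda(f)=\int_\square\big(|\nabla f|^2+(V_\Lambda+E\ell^2)f^2\big),\qquad
V_\Lambda(y)=\ell^2V(x_\Lambda+\ell y).
\]
Put $\bar V=\int_\square V_\Lambda$. Let $Z$ be the mean-zero solution of
$\Delta Z=V_\Lambda-\bar V$ in $\square$ with Neumann boundary conditions. By reflection and
elliptic regularity on the torus, $Z$ is Lipschitz.
\end{obs}

The next lemma is proved in Section~\ref{s:moments}.

\begin{lemma}\label{l:local}
Fix $M$.
\begin{enumerate}
\item For each $p<\infty$, the moments $\E|\bar V|^p$ and $\E\|\nabla Z\|_{L^p}^p$ are bounded
uniformly in $\Lambda$.
\item If $d\ge2$, then in probability as $\Lambda\to\infty$,
\[
|\bar V|+\|Z\|_\infty+\sup_{\|g\|_{H^1}\le1}\Big|\int_\square(|\nabla Z|^2-\ell^2w)g^2\Big|
\longrightarrow0 .
\]
\end{enumerate}
\end{lemma}

\subsection{A single cube}

\begin{lemma}\label{l:apriori}
For every $q>0$ there is a $C_q$, independent of $M$, $\Lambda$ and $E$, such that
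\[
\|N^\rN_\Lambda(E)\|_{L^2(\P)}\le C_qM^d\min\{1,(w/E)^q\}.
\]
\end{lemma}

\begin{proof}
By Neumann bracketing into $M^d$ subcubes, it suffices to treat $M=1$. We have
\[
\int V_\Lambda f^2=\bar V\int f^2-2\int f\,\nabla Z\cdot\nabla f
\ge-\frac12\int|\nabla f|^2-\int\big(|\bar V|+2|\nabla Z|^2\big)f^2 .
\]
The H\"older and Gagliardo--Nirenberg inequalities give
$\int|\nabla Z|^2f^2\lesssim\|\nabla Z\|_{L^{2d}}^2\|f\|_{L^2}\|f\|_{H^1}$. Hence
\[
\fq_\Lambda(f)\ge\frac14\int|\nabla f|^2+(E\ell^2-\Theta)\int f^2,\qquad
\Theta=C\big(1+|\bar V|+\|\nabla Z\|_{L^{2d}}^4\big).
\]
It follows that $N^\rN_\Lambda(E)\lesssim\Theta^{d/2}\1_{\{\Theta>E\ell^2\}}$. All moments of
$\Theta$ are bounded by Lemma~\ref{l:local}(a), and $E\ell^2\asymp E/w$. Markov's inequality
completes the proof.
\end{proof}

Write $\Phi_\Lambda(E)=\int_\Lambda W^{d/2}\phi(E/W)\dd x$.

\begin{lemma}\label{l:mean}
There is a constant $C$ with the following property. For all $M\ge2$ and $\delta>0$, if $k$ is
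sufficiently large, $\Lambda\subset S_k$ and $0<E\le w/\delta$, then
\[
\big|\E N^\#_\Lambda(E)-\Phi_\Lambda(E)\big|\le CM^{d-1},\qquad\#\in\{\rD,\rN\}.
\]
\end{lemma}

\begin{proof}
Fix $M$ and $\delta$. Then $E\ell^2$ stays bounded, and
$\Phi_\Lambda(E)=\ell^dw^{d/2}\phi(E/w)+o(1)$ uniformly in $E$ as $\Lambda\to\infty$.

Let $d\ge2$ and $\eps=M^{-2}$. By Lemma~\ref{l:subst},
\[
\fq_\Lambda(e^Zg)=\int e^{2Z}\big(|\nabla g|^2+(\bar V-|\nabla Z|^2+E\ell^2)g^2\big).
\]
By Lemma~\ref{l:local}, on an event whose probability tends to one,
\[
\Big|\fq_\Lambda(e^Zg)-\int\big(|\nabla g|^2-\ell^2(w-E)g^2\big)\Big|\le\eps\|g\|_{H^1}^2
\qquad\text{for all }g\in H^1(\square)\text{ and }E\le w/\delta .
\]
Multiplication by $e^Z$ is a bijection of $H^1(\square)$ and of $H^1_0(\square)$. On this event
$N^\#_\Lambda(E)$ therefore lies between the numbers of eigenvalues of the Laplacian of $\square$,
with boundary condition $\#$, below the two levels $(\ell^2(w-E)\mp\eps)/(1\pm\eps)$. The positive
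parts of these levels equal $\ell^2(w-E)_++O(1)$ and are $O(M^2)$. Counting lattice points gives
\[
N^\#_\Lambda(E)=L_d\,\ell^d(w-E)_+^{d/2}+O(M^{d-1}).
\]
By Lemma~\ref{l:apriori}, the complementary event contributes $o(1)$ to the expectation.

Let $d=1$. The two counts differ by at most $2$, so we consider only $N^\rD_\Lambda$. Put
$\gamma=\bar a\ell^{3/2}\asymp M^{3/2}$ and $U(y)=\int_0^yV_\Lambda$. By Donsker's theorem and
$a/\bar a\to1$, the process $U/\gamma$ converges in law to a Brownian motion. We may thus couple it
with a Brownian motion $b$ so that $\|U-\gamma b\|_\infty\to0$ in probability. For
$f\in H^1_0(0,1)$,
\[
\Big|\int V_\Lambda f^2-\gamma\int f^2\dd b\Big|\le\|U-\gamma b\|_\infty\|f\|_{H^1}^2 .
\]
Given $\eps\in(0,\frac12)$, with probability tending to one $N^\rD_\Lambda(E)$ lies between the two
numbers
\[
n\Big(1,\frac{E\ell^2\pm\eps}{1\pm\eps},\frac\gamma{1\pm\eps}\Big).
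\]
These are at most $C(1+\gamma\|b\|_\infty)$, since
$|\int f^2\dd b|\le2\|b\|_\infty\|f\|_{L^2}\|f'\|_{L^2}$. All three counts are thus bounded in
$L^2(\P)$, and the complementary event again contributes $o(1)$. The parameters $E\ell^2$ and
$\gamma$ range over a compact set on which $\nu$ is continuous. Choosing $\eps$ small and using
\eqref{En}, we get $|\E N^\rD_\Lambda(E)-\nu(E\ell^2,\gamma)|\le2$ for large $k$. By scaling,
$\nu(E\ell^2,\gamma)=\ell w^{1/2}\phi(E/w)$.
\end{proof}

\subsection{Summation over the cubes}

The function $\Phi$ is continuous and non-increasing. It tends to infinity as $E\downarrow0$,
because $r^2W\to\infty$ forces $\int W^{d/2}=\infty$. Fix $q>d/\beta$. We claim that, for small $E$,
\begin{equation}\label{J}
\int W^{d/2}\min\{1,(W/E)^q\}\dd x\lesssim\Phi(E).
\end{equation}
Let $R$ be the largest solution of $W(R)=E$. On $\{W\ge2E\}$ we have
$\phi(E/W)\ge\phi(\frac12)>0$, so this set contributes $O(\Phi(E))$. The rest of $\{|x|\le R\}$
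contributes $O(R^dE^{d/2})$, and so does $\{|x|>R\}$ by Karamata's theorem. For a small fixed
$\theta>0$, regular variation gives $W\ge2E$ on $\{\theta R\le|x|\le2\theta R\}$. Hence
$R^dE^{d/2}\lesssim\Phi(E)$, which proves \eqref{J}. As $\int_\Lambda W^{d/2}\asymp M^d$, it follows that
\begin{equation}\label{Jsum}
\sum_\Lambda M^d\min\{1,(w/E)^q\}\le C\Phi(E),
\end{equation}
with $C$ independent of $M$.

Fix $M\ge2$ and $\delta\in(0,1)$, and choose $k_0$ so that Lemma~\ref{l:mean} applies to all
$k\ge k_0$. Let $\Sigma^\#(E)$ be the sum of $N^\#_\Lambda(E)$ over the cubes in these shells.
Dirichlet--Neumann bracketing gives
\[
\Sigma^\rD(E)\le N(E)\le\Sigma^\rN(E)+N_0,
\]
where $N_0<\infty$ is the number of negative Neumann eigenvalues in the central cube
$[-2^{k_0},2^{k_0})^d$.

By \eqref{Jsum} there are at most $C\delta^{-q}M^{-d}\Phi(E)$ cubes with $w\ge\delta E$. To these we
apply Lemma~\ref{l:mean}. For the other cubes, Lemma~\ref{l:apriori} and the decay of $\phi$ bound
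both $\E N^\#_\Lambda(E)$ and $\Phi_\Lambda(E)$ by $CM^d(w/E)^{q+1}\le C\delta M^d(w/E)^q$. Since
$\sum_\Lambda\Phi_\Lambda=\Phi+O(1)$, we obtain
\[
\limsup_{E\downarrow0}\Big|\frac{\E\Sigma^\#(E)}{\Phi(E)}-1\Big|\le C\Big(\frac{\delta^{-q}}M+\delta\Big).
\]
The summands of $\Sigma^\#(E)$ are independent, so Lemma~\ref{l:apriori} and \eqref{Jsum} also give
$\Var\Sigma^\#(E)\le CM^d\Phi(E)$.

Choose $E_j\downarrow0$ with $\Phi(E_j)=j^2$ for large $j$. By Chebyshev's inequality and the
Borel--Cantelli lemma, $(\Sigma^\#(E_j)-\E\Sigma^\#(E_j))/j^2\to0$ almost surely. Letting
$M\to\infty$ and then $\delta\to0$ along sequences, we find $N(E_j)\sim\Phi(E_j)$ almost surely.
Both $N$ and $\Phi$ are monotone, and $\Phi(E_{j+1})/\Phi(E_j)\to1$. The theorem follows. \qed

\section{The two logarithmic laws: Proof of Theorem~\ref{t:log}}\label{s:log}

\textbf{In this section $T=\frac12\log\frac1E$ and $\eps\in(0,\frac12)$.}

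\subsection{Dimension one}

Dirichlet conditions at a bounded number of points change the index by $O(1)$. We may therefore
treat the two half-lines separately and discard a bounded interval. Note that
$\int f_v^2=\int e^{2s}v^2\dd s$. By Proposition~\ref{p:gauss} with $\sigma\equiv\lambda$, for $v$
supported beyond a suitable $s_0$ the form $\fq(f_v)+E\int f_v^2$ lies between
\[
(1\pm\eps)\int\fe(v)\dd s+\lambda\int v^2\dd b+\int e^{2(s-T)}v^2\dd s .
\]
On $(s_0,(1-\eps)T)$ we have $e^{2(s-T)}\le\eps$ for large $T$. The index is therefore at least
\[
n\Big((1-\eps)T,\ \frac14+\frac\eps{1+\eps},\ \frac\lambda{1+\eps}\Big)-O(1).
\]
For the upper bound we cut at $s=(1+\eps)T$. To the right of this point $e^{2(s-T)}\ge e^{\eps s}$,
while $\lambda|\int v^2\dd b|\le\int(\frac12(v')^2+2\lambda^2b^2v^2)\dd s$ and $b(s)=O(s)$. So the
form is non-negative there for large $T$. To the left we drop the term $e^{2(s-T)}$. The index is
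thus at most $n((1+\eps)T,\frac14,\frac\lambda{1-\eps})+O(1)$.

Divide by $T$, let $T\to\infty$, and then let $\eps\to0$ along a sequence. Each half-line contributes
$(\nu(\frac14,\lambda)+o(1))T$, as claimed.

\subsection{Dimension at least three}

Choose $r_0$ so that Proposition~\ref{p:hardy} applies, and so that $|x|^{-\eta/4}\le\eps$ and
$|Z|\le1$ for $|x|>r_0$. For a lower bound on $N(E)$ we restrict the form to functions supported in
$\{|x|>r_0\}$. For an upper bound we use \eqref{IMS} with the cut-offs from the proof of
Lemma~\ref{l:finite}. This gives an interior form, whose index is bounded uniformly in $E$, and the
same exterior form with an additional bounded, compactly supported potential.

In the exterior write $f=e^Z|x|^{-\mu}h$, use Proposition~\ref{p:hardy} and \eqref{cyl}, and expand
$h$ in spherical harmonics. Up to $O(1)$, the number $N(E)$ lies between the two sums over $l$, with
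multiplicities $m_l$, of the Dirichlet indices of
\[
\int_{t_0}^\infty\Big((h')^2+\big((l+\mu)^2-c_\pm+c'_\pm e^{2(t-T)}-C_\pm\1_{\{t<t_1\}}\big)h^2\Big)\dd t,
\qquad c_\pm=\frac{\kappa\lambda^2\mp\eps}{1\pm\eps}.
\]
Here $c'_\pm>0$, $C_\pm\ge0$, $t_0$ and $t_1$ do not depend on $E$ or $l$. Only finitely many $l$
contribute. Cutting at $(1\pm\eps')T$ as above, with $\eps'$ arbitrarily small, shows that each index
equals $\pi^{-1}(c_\pm-(l+\mu)^2)_+^{1/2}T+o(T)$. Now let $\eps\to0$. \qed

\section{Moment calculations for the correctors}\label{s:moments}

The three proofs in this section share one pattern. The corrector is linear in $\omega$, so
\eqref{lin} bounds its size. Integrals of its squared gradient are quadratic forms in $\omega$ whose
operator norm is much smaller than their trace, so they concentrate by \eqref{quad}.

\subsection{Planar annuli}

\begin{proof}[Proof of Lemma~\ref{l:F}]
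Put $\gamma_k=e^k\sup_{e^k\mathcal A}a$. By \eqref{env} and the assumption on $\sigma$, for large $k$,
\[
k\gamma_k^2\le2\pi\,\sigma(\log k)^2k^{-2}\le\frac{2\pi}{k^2\log\log k}.
\]
Write $F_k=\sum_n\omega_n\varphi_n$, where only sites with $|n|\lesssim e^k$ occur. Integrating
$|\nabla G|$ over a cell of side $e^{-k}$ gives $|\varphi_n(x)|\lesssim\gamma_k\jb{e^kx-n}^{-1}$.
Thus $\sum_n|\varphi_n(x)|^2\lesssim k\gamma_k^2$ on $\mathcal B$. By \eqref{lin},
$\E\|F_k\|_{L^4(\mathcal B)}^4\lesssim k^{-4}$. This is summable, which proves the second claim.

Next, $\|F_k\|^2_{L^2(\mathcal B)}$ is the quadratic form in $\omega$ of the non-negative matrix
$A_{nm}=\int_{\mathcal B}\varphi_n\cdot\varphi_m$, and $\tr A\lesssim k\gamma_k^2$. By Young's
inequality, $\|F_k\|_{L^2(\mathcal B)}^2\lesssim\|V_k\|_{L^2}^2\le\gamma_k^2\sum_n\omega_n^2$ for
every real sequence $\omega$. Hence $\|A\|_{\rm op}\lesssim\gamma_k^2$. Now \eqref{quad} with $p=4$ gives
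\[
\P\big(\|F_k\|_{L^2(\mathcal B)}^2>\tr A+k\gamma_k^2\big)
\lesssim\frac{(k\gamma_k^4)^2}{(k\gamma_k^2)^4}=\frac1{k^2}.
\]
The Borel--Cantelli lemma proves the first claim.
\end{proof}

\subsection{The whole space in dimension at least three}

\begin{obs}\label{o:P}
For $d\ge3$ the function $P(x)=\sum_n|\nabla G*\1_{\square_n}(x)|^2$ is bounded and
$\Z^d$-periodic, since its terms are $O(\jb{x-n}^{2-2d})$. Its mean over a cell is
$\int_{\R^d}|\nabla G*\1_{\square_0}|^2=\kappa$.
\end{obs}

\begin{proof}[Proof of Lemma~\ref{l:global}]
Let $z_n=G*(a\1_{\square_n})$. Then $|z_n(x)|\lesssim\jb n^{-1}\jb{x-n}^{2-d}$ and
$|\nabla z_n(x)|\lesssim\jb n^{-1}\jb{x-n}^{1-d}$. Since $4-2d\le1-d$ and $2d-2>d$,
\begin{equation}\label{zn}
\sum_nz_n(x)^2\lesssim\sum_n\jb n^{-2}\jb{x-n}^{1-d}\lesssim\jb x^{-1},\qquad
\sum_n|\nabla z_n(x)|^2\lesssim\jb x^{-2}.
\end{equation}
By \eqref{lin}, the series $Z=-\sum_n\omega_nz_n$ converges in $L^p(\P;W^{1,p}(B))$ for every ball $B$
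and every $p<\infty$. It solves $\Delta Z=V$, so $Z\in C^1$.

By Morrey's inequality, \eqref{lin} and \eqref{zn}, the supremum of $|Z|$ over a unit cell in $S_k$
is $O(r^{-1/2})$ in every $L^p(\P)$. Likewise $\|Y\|_{L^d(\Lambda)}$ is $O(\ell r^{-2})$ in every
$L^p(\P)$. There are $O(r^d)$ cells and cubes in $S_k$. Markov's inequality with large $p$ and the
Borel--Cantelli lemma give the first and third bounds.

For the second bound we first compute the mean. If $|n-x|\le|x|^{1/2}$, then
\[
\nabla z_n(x)=\frac\lambda{|x|}\nabla G*\1_{\square_n}(x)+O\big(|x|^{-3/2}\jb{x-n}^{1-d}\big).
\]
The remaining sites contribute $O(|x|^{-5/2})$ both to $\sum_n|\nabla z_n(x)|^2$ and to
$|x|^{-2}P(x)$. Hence $\E|\nabla Z(x)|^2=\lambda^2|x|^{-2}P(x)+O(|x|^{-5/2})$, and
by~\ref{o:P} we get $\E\int_\Lambda Y=O(\ell^dr^{-5/2})$.

The matrix $A_{nm}=\int_\Lambda\nabla z_n\cdot\nabla z_m$ is non-negative, with
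$\tr A\lesssim\ell^dr^{-2}$. For finitely supported $\omega$, the dual form of Hardy's inequality
gives $\|\nabla G*V\|_{L^2}^2\lesssim\int|x|^2V^2\lesssim\sum_n\omega_n^2$. Thus
$\|A\|_{\rm op}\lesssim1$, and \eqref{quad} yields
\[
\P\Big(\Big|\int_\Lambda Y-\E\int_\Lambda Y\Big|>\ell^dr^{-2-\eta}\Big)\lesssim\ell^{-d}r^{2+2\eta}.
\]
The sum of these probabilities over the $O(r^{\eta d})$ cubes in $S_k$ is at most a constant times
$r^{2-d+2\eta(d+1)}\le r^{-1/2}$. This is summable in $k$.
\end{proof}

\subsection{Cubes with Neumann boundary conditions}

\begin{proof}[Proof of Lemma~\ref{l:local}]
Constants may depend on $M$. The Neumann Green function $\mathcal G$ of $\square$ is a sum of $2^d$
reflected copies of the Green function of the torus of side $2$. Hence
$|\nabla_y\mathcal G(y,y')|\lesssim|y-y'|^{1-d}$. If $d\ge2$, then
$\nabla_y\mathcal G(y,y')-\nabla G(y-y')$ is bounded for $y'\in\square$ and $y$ in a compact subset of
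the interior of $\square$.

Write $Z=-\sum_{\square_n\subset\Lambda}\omega_nz_n$ and $x=x_\Lambda+\ell y$. The first of these bounds
gives $|\nabla z_n(y)|\lesssim\bar a\ell\jb{x-n}^{1-d}$. Therefore
\begin{equation}\label{sumz}
\sum_n|\nabla z_n(y)|^2\lesssim
\begin{cases}\bar a^2\ell^3,&d=1,\\ \bar a^2\ell^2\log\ell,&d=2,\\ \bar a^2\ell^2,&d\ge3.\end{cases}
\end{equation}
For $d=2$ we have $\log\ell\sim\log(1/\bar a)$. As $\ell^2w\asymp1$, the right-hand side of
\eqref{sumz} is bounded in all three cases.

Put $\gamma^2=\bar a^2\ell^{4-d}$. This is bounded for $d=1$ and tends to zero for $d\ge2$. The
linear map sending $\omega$ to $V_\Lambda\in L^2(\square)$ has norm $O(\gamma)$ on square-summable
sequences. So do the maps sending $\omega$ to $\bar V$ and to $Z\in H^1(\square)$. Part (a) now
follows from \eqref{lin}.

Let $d\ge2$. Then $\bar V$ and $\int Z\psi$, for any $\psi\in L^2$, have variance $O(\gamma^2)\to0$.
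By (a), $Z$ is bounded in probability in $W^{1,p}$ for $p>d$, and this space embeds compactly in
$C(\square)$. Hence $\|Z\|_\infty\to0$ in probability.

It remains to treat $|\nabla Z|^2-\ell^2w$. By (a) it is bounded in probability in $L^d$, and the set
$\{g^2:\|g\|_{H^1}\le1\}$ is relatively compact in the dual space $L^{d/(d-1)}$. Approximating this
set by a finite net, it suffices to show that
\begin{equation}\label{weak}
\int\psi\,(|\nabla Z|^2-\ell^2w)\to0\quad\text{in probability}
\end{equation}
for each smooth $\psi$ with compact support in the interior of $\square$. The matrix
$A_{nm}=\int\psi\,\nabla z_n\cdot\nabla z_m$ has $\|A\|_{\rm op}\lesssim\gamma^2$, and
$\tr|A|\lesssim1$ by \eqref{sumz}. By \eqref{quad}, the variance in \eqref{weak} tends to zero.

For the mean, note that uniformly for $y$ in the support of $\psi$,
\[
\nabla z_n(y)=\bar a\ell\,\nabla G*\1_{\square_n}(x)+o(1)\,\bar a\ell\jb{x-n}^{1-d}+O(\bar a\ell^{2-d}).
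\]
The first error comes from replacing $a$ by $\bar a$, and the second from replacing $\mathcal G$ by
$G$. Their squares, summed over $n$, are $o(1)$ and $O(\gamma^2)$. Consequently
\[
\E|\nabla Z(y)|^2=\bar a^2\ell^2\sum_{\square_n\subset\Lambda}|\nabla G*\1_{\square_n}(x)|^2+o(1).
\]
For $d=2$ the summands are $(2\pi\jb{x-n})^{-2}+O(\jb{x-n}^{-3})$, so the sum is
$\frac1{2\pi}\log\ell+O(1)$. The right-hand side is then $\ell^2w+o(1)$. For $d\ge3$ the sum is
$P(x_\Lambda+\ell y)+o(1)$, whose integral against $\psi$ tends to $\kappa\int\psi$ by~\ref{o:P}. In
both cases the mean in \eqref{weak} tends to zero.
\end{proof}

\end{document}
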